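\documentclass[12pt, leqno]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\cF{{\mathcal F}}
\newcommand\cL{{\mathcal L}}
\newcommand\cO{{\mathcal O}}
\newcommand\fm{{\mathfrak m}}
\newcommand\rH{{\rm H}}
\newcommand\rR{{\rm R}}
\newcommand\id{{\rm id}}
\newcommand\HVec{{\rm HVec}}
\newcommand\tmod{\text{-}{\rm mod}}
\newcommand\Ext{{\rm Ext}}
\newcommand\GL{{\rm GL}}
\newcommand\Hom{{\rm Hom}}
\newcommand\Pic{{\rm Pic}}
\newcommand\Spec{{\rm Spec}}

\numberwithin{equation}{section}

\title[Homogeneous vector bundles]
{A short proof of Brion's theorem on homogeneous vector bundles
over abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Over any field, the homogeneous vector bundles on an abelian variety
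correspond to the finite-dimensional representations of a commutative
affine group scheme, and this correspondence preserves all extension
groups. We give a short proof of this theorem of Brion, which is
the same in all characteristics. It needs neither the structure theory
of commutative groups nor duality of abelian varieties. The extension
groups are compared by means of one acyclic sheaf, built from an ample
line bundle and the \v{C}ech complex of the local ring at the origin.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:int}

Let $A$ be an abelian variety over a field $k$ with algebraic closure
$\bar{k}$. One calls a vector bundle $E$ on $A$ \emph{homogeneous} when
$\tau_a^* E_{\bar{k}} \simeq E_{\bar{k}}$ for every $a \in A(\bar{k})$,
where $\tau_a$ is the translation by $a$. Write $\HVec_A$ for
the category of these bundles, with all bundle morphisms.
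For $k = \bar{k}$, its structure was determined by Miyanishi
\cite{Miyanishi} and Mukai \cite{Mu78}.

For arbitrary $k$, Brion described $\HVec_A$ in terms of representations.
His theorem has three parts (see \cite[Thms.~2.4, 2.9, 2.12]{Br20}).
First, among the extensions of $A$ by affine group schemes there is
a universal one,
\begin{equation}\label{eqn:iuniv}
1 \longrightarrow H_A \longrightarrow G_A
\longrightarrow A \longrightarrow 1,
\end{equation}
and $G_A$ is commutative. Second, $V \mapsto G_A \times^{H_A} V$
is an exact equivalence of tensor categories
\begin{equation}\label{eqn:iequiv}
\cL_A : H_A\tmod \stackrel{\simeq}{\longrightarrow} \HVec_A,
\end{equation}
whose source consists of the finite-dimensional $H_A$-modules.
Third, for any two such modules and any $i \geq 0$, this functor gives
an isomorphism
\begin{equation}\label{eqn:iext}
\Ext^i_{H_A}(V,W) \stackrel{\simeq}{\longrightarrow}
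\Ext^i_A(\cL_A(V),\cL_A(W)).
\end{equation}
We prove all three parts (Corollary \ref{cor:univ}, Theorems
\ref{thm:equiv} and \ref{thm:ext}) from textbook facts.
The applications to blocks and isogenies in \cite{Br20}
are not revisited.

The main difficulty is (\ref{eqn:iext}). In \cite{Br20} it is deduced
from the vanishing of $\rH^i(G_A,\cO_{G_A})$ for $i \geq 1$. That
vanishing rests on the computation of the coherent cohomology rings
of algebraic groups in \cite{Br13}, and through it on the classification
of anti-affine groups, which depends on the characteristic.
One can also derive (\ref{eqn:iext}) from (\ref{eqn:iequiv}) by using
Mukai's derived equivalence \cite{Mu81}, his description of the transforms
of homogeneous bundles, and a comparison of extension groups for sheaves
of finite length on the dual abelian variety.

Our argument is as follows. An ample line bundle yields an exact functor
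$T$ from modules over $R = \cO_{A,0}$ to sheaves on $A$, which takes
modules of finite length to homogeneous bundles. Apply $T$ to
the \v{C}ech complex
\[ 0 \longrightarrow R \longrightarrow C^1 \longrightarrow \cdots
\longrightarrow C^g \longrightarrow I \longrightarrow 0,
\qquad g = \dim(A), \]
and tensor with a homogeneous bundle $E$. The $g$ middle terms then have
no cohomology, so that
$\rH^i(A, E \otimes T(I)) \simeq \rH^{i+g}(A, E \otimes T(R)) = 0$
for $i \geq 1$. Thus $E$ embeds into an acyclic direct limit of
homogeneous bundles, and (\ref{eqn:iext}) follows formally.
No nonzero higher cohomology group has to be computed, not even
$\rH^1(A,\cO_A)$. The vanishing theorem for $G_A$ becomes a corollary.

The functor $T$ is Mukai's functor from \cite[\S 4]{Mu78}, with
the bundle of \cite[\S 8]{Mumford} in place of the Poincar\'e bundle.
Direct limits of bundles obtained in this way also occur in \cite{HP}.
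The idea of playing the depth of $R$ against the dimension of $A$ is
taken from Mumford's computation of the cohomology of the Poincar\'e
bundle \cite[\S 13]{Mumford}, although that computation is not used.
Related acyclicity results are due to Coleman \cite{Coleman} and Laumon
\cite{Laumon} for the universal vector extension in characteristic $0$,
and to Mondal and Reinecke \cite{MR} for the unipotent homotopy type
of $A$.

For (\ref{eqn:iuniv}) and (\ref{eqn:iequiv}) we shorten known arguments.
The group of lifts of translations to a bundle goes back to
\cite{Miyanishi}. Its largest anti-affine subgroup is used in
\cite{Br12}, where similar unpublished work of Mehta and Nori is reported.
The description of $G_A$ as a limit of anti-affine groups appears in
\cite[\S 2.2]{Br20} and \cite[Ex.~3.55]{RAF}. We take it as the definition,
and prove the full universal property only after (\ref{eqn:iequiv}).
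In this order, one can do without the pro-categories, the projective covers
and Perrin's theorems on quasi-compact group schemes that are used
in \cite{Br20}.

\medskip

\noindent
{\bf Notation and conventions}. All schemes are over $k$, and
$g := \dim(A) \geq 1$. Direct limits are filtered. We do not distinguish
a vector bundle from its sheaf of sections. For quasi-compact separated
schemes, quasi-coherent cohomology commutes with direct limits and with
flat base change, and $\cO(X \times Y) = \cO(X) \otimes_k \cO(Y)$.

By an algebraic group we mean any group scheme of finite type. We use
the following basic facts (see \cite[Chap.~5]{Milne}): a homomorphism
of algebraic groups is faithfully flat onto a closed subgroup scheme
of its target; quotients by closed normal subgroup schemes exist; such
a quotient of an affine algebraic group is affine. As $A$ is reduced,
a surjective homomorphism from an algebraic group to $A$ is therefore
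faithfully flat.

For an affine group scheme $H$, the groups $\Ext^i_H$ are computed in
the category of all $H$-modules, i.e., $\cO(H)$-comodules. This category
has enough injectives, and $\cO(H)$ is one of them. Any comodule over
a $k$-coalgebra is the union of its finite-dimensional subcomodules.
See \cite[I.2--I.4]{Jantzen} and \cite[3.3]{Waterhouse} for these facts.

\section{Affine extensions and homogeneous bundles}
\label{sec:aff}

\subsection{Anti-affine extensions}
\label{subsec:ant}

An \emph{affine extension} of $A$ is a group scheme $G$, possibly
non-commutative, together with an affine faithfully flat homomorphism
$f : G \to A$. By descent, it amounts to the same to ask that $G$ be
quasi-compact and $f$ be faithfully flat with affine kernel.
Morphisms of extensions are homomorphisms over $A$. We call an affine
extension \emph{algebraic} if $G$ is of finite type, and
\emph{anti-affine} if $\cO(G) = k$.

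The next two lemmas are classical in substance
(compare \cite[III.3.8]{DG} and \cite[\S 2.1]{Br12}).

\begin{lemma}\label{lem:rigid}
Let $G$, $G'$ be affine extensions, with $G$ anti-affine. Then $G$ is
commutative. There is at most one morphism of $A$-schemes $u : G \to G'$
such that $u(e) = e$, and any such $u$ is a homomorphism.
\end{lemma}

\begin{proof}
Since $\cO(G) = \cO(G \times G) = k$, all morphisms from $G$ or
$G \times G$ to affine schemes are constant. If $u$, $v$ are morphisms
as in the statement, then
\[ xyx^{-1}y^{-1}, \qquad u(x)v(x)^{-1}, \qquad
u(xy)u(y)^{-1}u(x)^{-1} \]
define morphisms to the affine kernel of $G \to A$ or of $G' \to A$.
Each takes the value $e$ at the neutral element, hence everywhere.
\end{proof}

\begin{lemma}\label{lem:min}
Every algebraic extension has a closed subgroup scheme which is
an anti-affine extension.
\end{lemma}

\begin{proof}
By noetherianity, there is a minimal closed subgroup scheme $G$ mapping
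onto $A$. Then $f : G \to A$ is an algebraic extension. Let $N$ be
the kernel of a finite-dimensional representation of $G$. Then $G/N$ is
affine, and so is its quotient $A/f(N)$. The latter is also an abelian
variety, hence trivial. By minimality, $N = G$.

Now right translations make $\cO(G)$ a comodule over the coalgebra
$\cO(G)$, and thus a union of finite-dimensional representations of $G$.
We have just seen that these are trivial. So every regular function
on $G$ is translation invariant, i.e., constant.
\end{proof}

\begin{proposition}\label{prop:G_A}
There is an anti-affine extension $f_A : G_A \to A$ which has a morphism
to every algebraic extension.
\end{proposition}

\begin{proof}
Let $f_i : G_i \to A$ represent the isomorphism classes of anti-affine
algebraic extensions. There is at most one morphism $G_i \to G_j$
(Lemma \ref{lem:rigid}), and some $G_l$ maps to $G_i \times_A G_j$
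(Lemma \ref{lem:min}). So the $G_i$ form a filtered inverse system.
Its limit is the group scheme
\[ G_A := \Spec_A \bigl( \varinjlim \, (f_i)_* \cO_{G_i} \bigr). \]
It is affine over $A$, and faithfully flat since a direct limit of
faithfully flat algebras is faithfully flat. Also,
$\cO(G_A) = \varinjlim \cO(G_i) = k$. Finally, every algebraic extension
contains some $G_i$ by Lemma \ref{lem:min}.
\end{proof}

By Lemma \ref{lem:rigid}, $G_A$ is commutative. We denote
the kernel of $f_A$ by $H_A$.

\subsection{The equivalence of categories}
\label{subsec:equiv}

An affine extension $f : G \to A$ is an fpqc torsor under its kernel $H$.
By descent, $f^*$ identifies the quasi-coherent sheaves on $A$ with
the $H$-equivariant quasi-coherent sheaves on $G$. For an $H$-module $V$,
let $\cL_G(V)$ be the sheaf on $A$ corresponding to $\cO_G \otimes_k V$.
The functor $\cL_G$ is exact and commutes with tensor products and direct
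limits. The isomorphism $G \times_A G \simeq G \times H$ gives
\begin{equation}\label{eqn:reg}
\cL_G(\cO(H)) \simeq f_* \cO_G.
\end{equation}
If $V$ has finite dimension, then $\cL_G(V)$ is the vector bundle
$G \times^H V$, with dual $\cL_G(V^{\vee})$ and fiber $V$ at $0$.
Left multiplication equips it with a \emph{$G$-linearization}, that is,
an action of $G$ which is linear on fibers and lifts the action on $A$
by translations. We write $\cL_A$ for $\cL_{G_A}$.

\begin{lemma}\label{lem:lin}
Let $E$ be a vector bundle on $A$.

\begin{enumerate}

\item[{\rm (i)}] If $E$ has a $G$-linearization for some affine
extension $G$, then $E$ is homogeneous.

\item[{\rm (ii)}] If $E$ is homogeneous, then it has a unique
$G_A$-linearization.

\end{enumerate}

\end{lemma}

\begin{proof}
For a scheme $S$, let $G_E(S)$ be the set of pairs $(a,\varphi)$ with
$a \in A(S)$ and $\varphi : E_S \to \tau_a^* E_S$ an isomorphism of
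vector bundles on $A \times S$. These are the lifts of translations
to $E_S$, so they form a group. A $G$-linearization of $E$ is
the same as a homomorphism $G \to G_E$ over $A$.

Given vector bundles $F$, $F'$ on a flat projective scheme over
a noetherian base, the functor of homomorphisms $F \to F'$ is represented
by a scheme $\mathbf{Hom}(F,F')$, affine and of finite type over the base
(see \cite[7.7.8]{EGA}). The same then holds for isomorphisms,
as mutually inverse pairs form a closed subscheme of the fiber product
of $\mathbf{Hom}(F,F')$ and $\mathbf{Hom}(F',F)$. Apply this to
the second projection $A \times A \to A$, and to the pullbacks of $E$
by the first projection and by the addition. We find that $G_E$ is
an algebraic group, affine over $A$.

By definition, $E$ is homogeneous exactly when
$G_E(\bar{k}) \to A(\bar{k})$ is onto, i.e., when $G_E \to A$ is
surjective. This gives (i). In that case $G_E$ is an algebraic extension,
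so (ii) follows from Proposition \ref{prop:G_A} and Lemma \ref{lem:rigid}.
\end{proof}

In particular, the fiber $E_0$ of a homogeneous bundle is an $H_A$-module.

\begin{theorem}\label{thm:equiv}
The functor $\cL_A : H_A\tmod \to \HVec_A$ is an exact equivalence
of tensor categories, with exact quasi-inverse $E \mapsto E_0$.
\end{theorem}

\begin{proof}
It takes values in $\HVec_A$ by Lemma \ref{lem:lin} (i). Let $V$, $W$ be
$H_A$-modules, with $V$ of finite dimension. By descent and
the equality $\cO(G_A) = k$, we have
\begin{equation}\label{eqn:hom}
\begin{aligned}
\Hom_A(\cL_A(V),\cL_A(W))
& = \bigl( \cO(G_A) \otimes_k V^{\vee} \otimes_k W \bigr)^{H_A} \\
& = \Hom_{H_A}(V,W).
\end{aligned}
\end{equation}
So $\cL_A$ is fully faithful. If $E$ is homogeneous, its linearization
gives an isomorphism of vector bundles on $G_A$,
\[ G_A \times E_0 \longrightarrow G_A \times_A E = f_A^* E, \qquad
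(x,v) \longmapsto (x, x \cdot v). \]
It is equivariant when $h \in H_A$ acts by $(xh^{-1}, h \cdot v)$ on
the source, and through $x \mapsto xh^{-1}$ on the target. So it descends
to an isomorphism $\cL_A(E_0) \simeq E$, which is the identity on fibers
at $0$. Thus $\cL_A$ is an equivalence with quasi-inverse $E \mapsto E_0$.
The latter is exact because short exact sequences of vector bundles
split locally.
\end{proof}

\begin{corollary}\label{cor:univ}
For every affine extension $f : G \to A$, there is a unique morphism
of extensions $G_A \to G$.
\end{corollary}

\begin{proof}
By (\ref{eqn:reg}) and Lemma \ref{lem:lin} (i), $f_* \cO_G$ is a direct
limit of homogeneous bundles. So $\cF := f_A^* f_* \cO_G$ is a direct limit
of trivial bundles, by Theorem \ref{thm:equiv}. The evaluation map
\[ \cO_{G_A} \otimes_k \rH^0(G_A,\cF) \longrightarrow \cF \]
is then an isomorphism of algebras: it is bijective for trivial bundles
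as $\cO(G_A) = k$, and it commutes with direct limits. Taking spectra,
we get an isomorphism of $G_A$-schemes
$G_A \times_A G \simeq G_A \times Y$ for some affine scheme $Y$.
Hence $G_A \times_A G \to G_A$ has a section through the rational point
$(e,e)$. This is a morphism of $A$-schemes $G_A \to G$ which preserves $e$,
and Lemma \ref{lem:rigid} completes the proof.
\end{proof}

This property determines $G_A$ up to unique isomorphism. So our $G_A$,
$H_A$ and $\cL_A$ are those of \cite{Br20}.

\section{Extension groups}
\label{sec:ext}

\subsection{Twisting by line bundles}
\label{subsec:twist}

Let $p,q,m : A \times A \to A$ be the two projections and the addition.
Choose an ample line bundle $L$ on $A$, and set
\[ P := m^*L \otimes p^*L^{-1} \otimes q^*L^{-1}. \]
We need two facts over $\bar{k}$. For $a \in A(\bar{k})$, let
$P_a \simeq \tau_a^*L \otimes L^{-1}$ be the restriction of $P$ to
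$A \times \{a\}$. Then $a \mapsto P_a$ is a homomorphism
$A(\bar{k}) \to \Pic(A_{\bar{k}})$ with finite kernel
(see \cite[\S 6, Cor.~4 and Appl.~1]{Mumford}). Also, the theorem of
the cube \cite[\S 6, Cor.~2]{Mumford}, applied to $p$, $q$ and
the constant map $a$, reads
\begin{equation}\label{eqn:cube}
(\tau_a \times \id)^* P \simeq P \otimes q^* P_a.
\end{equation}
Restricting to $A \times \{b\}$, we see that each $P_b$ is homogeneous.

\begin{lemma}\label{lem:finite}
If $E$ is homogeneous, then the coherent sheaf
$\rR^i q_*(p^*E \otimes P)$ has finite support for every $i \geq 0$.
\end{lemma}

\begin{proof}
By flat base change, we may take $k$ algebraically closed. The sheaf
in question is zero near any $a \in A(k)$ such that
$\rH^i(A, E \otimes P_a) = 0$ (see \cite[III.12.11]{Hartshorne}).
So it is enough to prove this vanishing for all but finitely many $a$.

Over an algebraically closed field, the simple modules of a commutative
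affine group scheme have dimension $1$ (see \cite[9.4]{Waterhouse}).
By Theorem \ref{thm:equiv}, $E$ is therefore an iterated extension of
homogeneous line bundles, and we may assume that it has rank $1$.
Then the homogeneous line bundle $N := E \otimes P_a$ is nontrivial
for all but finitely many $a$.

It remains to see that $\rH^i(A,N) = 0$ when $N$ is nontrivial. This is
\cite[\S 8, (vii)]{Mumford}; here is a direct proof. The bundle $N$ is
associated with a nontrivial character $\chi$ of $H_A$. For every
$k$-algebra $B$, the group $G_A(B)$ acts on
$\rH^i(A_B,N_B) = \rH^i(A,N) \otimes_k B$. The resulting homomorphism
$G_A \to \GL(\rH^i(A,N))$ is trivial, since $\cO(G_A) = k$. But the central
subgroup $H_A$ acts on $N$, and hence on $\rH^i(A,N)$, by the scalar
$\chi$. So this space is zero.
\end{proof}

\subsection{An acyclic sheaf}
\label{subsec:acyclic}

Let $R := \cO_{A,0}$, a regular local ring of dimension $g$ with residue
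field $k$. Choose generators $t_1,\ldots,t_g$ of its maximal ideal $\fm$.
The \v{C}ech complex, with terms $C^0 = R$ and
\[ C^j = \bigoplus_{i_1 < \cdots < i_j} R[1/(t_{i_1} \cdots t_{i_j})]
\qquad (1 \leq j \leq g), \]
computes the local cohomology of $R$. As $R$ has depth and dimension $g$,
this cohomology is nonzero in degree $g$ and in no other degree
(see \cite[3.5.6, 3.5.7]{BH}). So we have an exact sequence
\begin{equation}\label{eqn:cech}
0 \longrightarrow R \longrightarrow C^1 \longrightarrow \cdots
\longrightarrow C^g \longrightarrow I \longrightarrow 0,
\end{equation}
where $I = \rH^g_{\fm}(R)$ is nonzero and is the union of its submodules
of finite length. In particular, $I$ contains a copy of $k = R/\fm$.

\begin{proposition}\label{prop:J}
There is an $H_A$-module $J$, containing the trivial module $k$, such that
$\rH^i(A, \cL_A(W \otimes_k J)) = 0$ for all $H_A$-modules $W$ and
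all $i \geq 1$.
\end{proposition}

\begin{proof}
Let $P_R$ be the pullback of $P$ to $A \times \Spec(R)$, and
$\pi : A \times \Spec(R) \to A$ the projection. For an $R$-module $M$,
define a quasi-coherent sheaf on $A$ by
\[ T(M) := \pi_*(P_R \otimes_R M). \]
Since $P_R$ is flat over $R$ and $\pi$ is affine, $T$ is exact and commutes
with direct limits. Moreover, $T(k) \simeq \cO_A$.

Suppose that $M$ has finite length. Then $T(M)$ is an iterated extension
of copies of $\cO_A$, hence a vector bundle. We check that it is
homogeneous. View $M$ as a sheaf on the finite scheme
$Z = \Spec(R/\fm^n)$ for some $n$, so that $T(M)$ is the direct image
of the sheaf $P \otimes q^*M$ on $A \times Z$. Extend scalars to $\bar{k}$.
Each $P_a$ is trivial on $Z_{\bar{k}}$, so $P \otimes q^*M$ is isomorphic
to its pullback by $\tau_a \times \id$, in view of (\ref{eqn:cube}).
Taking direct images gives
$\tau_a^* T(M)_{\bar{k}} \simeq T(M)_{\bar{k}}$.

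By Theorem \ref{thm:equiv}, we may now form the $H_A$-module
\[ J := \varinjlim \, T(M)_0, \]
where $M$ runs over the submodules of finite length of $I$. The transition
maps are injective, so $J$ contains $T(k)_0 = k$. Also,
$\cL_A(J) \simeq T(I)$. As $\cL_A(W)$ is a direct limit of homogeneous
bundles, it remains to show that $\rH^i(A, E \otimes T(I)) = 0$ for $E$
homogeneous and $i \geq 1$.

For any $i \geq 0$, the $R$-module
\[ \rH^i(A, E \otimes T(R)) =
\rH^i(A \times \Spec(R), \pi^*E \otimes P_R) \]
is the stalk of $\rR^i q_*(p^*E \otimes P)$ at $0$. By Lemma
\ref{lem:finite}, it is killed by a power of $\fm$. Hence, for every
$t \in \fm$,
\[ \rH^i(A, E \otimes T(R[1/t])) = \rH^i(A, E \otimes T(R))[1/t] = 0. \]
So the sheaves $E \otimes T(C^j)$, $1 \leq j \leq g$, have no cohomology
in any degree. Cut (\ref{eqn:cech}) into $g$ short exact sequences and
apply the exact functor $E \otimes T(-)$. The connecting homomorphisms
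give
\[ \rH^i(A, E \otimes T(I)) \simeq \rH^{i+g}(A, E \otimes T(R)). \]
For $i \geq 1$ the right-hand side is zero, because $\dim(A) = g$.
\end{proof}

\begin{theorem}\label{thm:ext}
Let $V$, $W$ be $H_A$-modules, with $V$ of finite dimension. For every
$i \geq 0$, the functor $\cL_A$ induces an isomorphism
\[ \Ext^i_{H_A}(V,W) \stackrel{\simeq}{\longrightarrow}
\Ext^i_A(\cL_A(V),\cL_A(W)). \]
\end{theorem}

\begin{proof}
Fix $V$. Since $\cL_A$ is exact, these maps form a morphism of
$\delta$-functors in $W$. It is an isomorphism in degree $0$ by
(\ref{eqn:hom}), so it suffices to show that both $\delta$-functors are
universal. The source is universal, being a derived functor.
As $\cL_A(V)$ is locally free, the target is
\[ W \longmapsto \rH^i(A, \cL_A(V^{\vee} \otimes_k W)). \]
For $i \geq 1$, it vanishes on the module $W \otimes_k J$, which contains
$W$ (Proposition \ref{prop:J}). Thus it is effaceable, and hence universal
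by \cite[III.1.3A]{Hartshorne}.
\end{proof}

\begin{corollary}\label{cor:van}

\begin{enumerate}

\item[{\rm (i)}] Among coherent sheaves on $A$, the homogeneous vector
bundles are closed under kernels, cokernels, direct summands and extensions.

\item[{\rm (ii)}] The sheaf $\cO_{G_A}$ has no higher cohomology.

\end{enumerate}

\end{corollary}

\begin{proof}
(i) Kernels and cokernels are handled by Theorem \ref{thm:equiv}, and
a direct summand is the kernel of an idempotent. For extensions, use
Theorem \ref{thm:ext} with $i = 1$.

(ii) As $f_A$ is affine, (\ref{eqn:reg}) and Theorem \ref{thm:ext} identify
$\rH^i(G_A,\cO_{G_A})$ with $\Ext^i_{H_A}(k,\cO(H_A))$. This is zero for
$i \geq 1$, since $\cO(H_A)$ is injective.
\end{proof}

\end{document}
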